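\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oA}{\overline{A}}
\newcommand{\oH}{\overline{H}}
\newcommand{\oK}{\overline{K}}
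\newcommand{\BB}{\mathbf{B}}
\newcommand{\hB}{\widehat{\mathbf{B}}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hDiv}{\widehat{\mathrm{Div}}}
\newcommand{\zabs}{\zeta_{\mathrm{abs}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[Concave transforms and arithmetic base loci]{Concave transforms and arithmetic base loci of adelic Cartier divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an adelic $\bR$-Cartier divisor whose underlying divisor is nef, Balla\"y proved that the value at the origin of the Boucksom--Chen concave transform is at most the height of the center of the valuation. We compute this value exactly, for every adelic $\bR$-Cartier divisor on a normal projective variety over a global field and for every center, singular or not. It is the threshold at which the center enters the arithmetic restricted base locus. We deduce arithmetic analogues of the local positivity theorems of K\"uronya and Lozovanu, with no semi-positivity assumption. The proof rests on a regularization theorem for small sections that holds at all places simultaneously. We also bound heights of subvarieties in terms of faces of arithmetic Okounkov bodies.
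\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Okounkov bodies of a divisor $D$ on a smooth projective variety \cite{LM,KaKh} record its positivity near each point $x$. By theorems of K\"uronya and Lozovanu \cite{KL1,KL2}, the body attached to a flag centered at $x$ contains the origin exactly when $x$ is outside the restricted base locus $\BB_-(D)$. It contains a small simplex at the origin exactly when $x$ is outside the augmented base locus $\BB_+(D)$; see \cite{PS} for arbitrary characteristic. Criteria for nefness and ampleness follow by letting $x$ vary.

In Arakelov geometry, Boucksom and Chen \cite{BC} attached to an adelic divisor $\oD$ and a valuation $\nu$ a concave function $G_{\oD,\nu}$ on the Okounkov body $\Delta_\nu(D)$. The region between $0$ and its graph is the arithmetic Okounkov body $\hD_\nu(\oD)$. The main theorem of Balla\"y's paper \cite[Theorem 1.1]{Ba} states that
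\begin{equation}\label{eqBa}
G_{\oD,\nu}(0)\leq \widehat h_{\oD}(x)\qquad\text{if $D$ is nef and $\nu$ is centered at $x$.}
\end{equation}
For \emph{semi-positive} $\oD$, he deduced criteria for arithmetic nefness and ampleness that extend the toric ones of \cite{BMPS}. If moreover $D$ is big, he showed that $\inf G_{\oD,\nu}$ is the absolute minimum $\zabs(\oD)$. See also Ikoma's earlier preprint \cite{Ik1} for smooth varieties over number fields, and \cite{CM} for minimal slopes over adelic curves. For the maximum of $G_{\oD,\nu}$, semi-positivity has been removed by Qu and Yin \cite{QY}. These results are global: they do not say what $G_{\oD,\nu}(0)$ is, or what one body tells about the center of its valuation. We answer these questions here.

\subsection{Main results}
Let $X$ be a normal, geometrically integral projective variety of dimension $d\geq1$ over a global field $K$, and let $x\in X(\oK)$. For an adelic $\bQ$-Cartier divisor $\oE$ we put
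\[\mu_x(\oE)=\sup\Big\{-\frac1m\sum_{v\in\Sigma_K}n_v\ln\|s\|_{v,\sup}\ \Big|\ s\in\Gamma(X,mE),\ s(x)\neq0\Big\},\]
where $m\geq1$ is such that $mE$ is Cartier. For $\oD\in\hDiv(X)_\bR$, let $\cN(\oD)$ be the set of adelic $\bQ$-Cartier divisors $\oE$ such that $\oE-\oD$ is ample, and let
\[\zeta_x(\oD)=\inf_{\oE\in\cN(\oD)}\mu_x(\oE)\in\bR\cup\{-\infty\}.\]
We extend $G_{\oD,\nu}$ by $-\infty$ outside $\Delta_\nu(D)$.

\begin{theorem}[Theorem \ref{thmmain}]\label{thmA}
For every $\oD\in\hDiv(X)_\bR$, every $x\in X(\oK)$ and every valuation of maximal rank $\nu$ centered at $x$, we have
\[G_{\oD,\nu}(0)=\zeta_x(\oD)\leq\widehat h_{\oD}(x).\]
\end{theorem}

Thus \eqref{eqBa} holds without the nefness assumption, and its left-hand side depends only on $x$. The main content is the equality, which produces small sections that do not vanish at $x$. Equality in \eqref{eqBa} itself is exceptional, since for ample $D$ the height is unbounded while $G_{\oD,\nu}$ is bounded independently of $\nu$.

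\begin{coro}[Corollary \ref{coroinf}]\label{coroB}
If $D$ is nef and big, then for every $\nu$ we have
\[\inf_{\alpha\in\Delta_\nu(D)}G_{\oD,\nu}(\alpha)=\inf_{x\in X(\oK)}\zeta_x(\oD).\]
\end{coro}

The arithmetic base loci $\hB_-(\oD)$ and $\hB_+(\oD)$ are defined like the geometric ones, using small sections (Definition \ref{defiloci}; compare \cite{Mo2,Ik2}). In the next two statements, $\oD\in\hDiv(X)_\bR$ and $x\in X(\oK)$ are arbitrary.

\begin{theorem}[Corollary \ref{corominus}]\label{thmC}
The following are equivalent:
\begin{enumerate}
\item $x\notin\hB_-(\oD)$;
\item $0\in\hD_\nu(\oD)$ for every valuation of maximal rank $\nu$ centered at $x$;
\item $0\in\hD_\nu(\oD)$ for one such valuation.
\end{enumerate}
\end{theorem}

For $\lambda>0$, let $\Delta_\lambda^{-1}=\{\alpha\in\bR_+^d\mid\alpha_2+\dots+\alpha_d\leq\alpha_1\leq\lambda\}$.

\begin{theorem}[Corollary \ref{coroplus}]\label{thmD}
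Let $\nu$ be centered at $x$. Then $x\notin\hB_+(\oD)$ if and only if $x\notin\BB_+(D)$ and $G_{\oD,\nu}(0)>0$. If $X$ is smooth and $\nu$ comes from an infinitesimal flag over $x$, this holds if and only if $\Delta_\lambda^{-1}\times\{\lambda\}\subseteq\hD_\nu(\oD)$ for some $\lambda>0$.
\end{theorem}

A semi-positive $\oD$ is nef if and only if $\hB_-(\oD)=\emptyset$, and ample if and only if $\hB_+(\oD)=\emptyset$ (Lemma \ref{lemmaloci}). Letting $x$ vary, we therefore recover the criteria of \cite[Theorems 1.3 and 1.4]{Ba}, and in the criterion for ampleness $\lambda$ may now depend on $x$. Without semi-positivity, neither nefness nor $\zabs(\oD)$ is determined by the concave transforms (Example \ref{example}), so the passage to base loci is necessary.

\subsection{Heights of subvarieties}
The inequality \eqref{eqBa} also extends from the last member of a flag to all its members.

\begin{theorem}[Section \ref{secfaces}]\label{thmE}
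Let $\oD\in\hDiv(X)_\bR$ be nef. Let $\nu$ come from an admissible flag defined over $K$, and let $Y$ be the member of dimension $e$ of this flag. Then
\[h_{\oD}(Y)\geq(e+1)!\,\mathrm{vol}_{\bR^{e+1}}\big(\hD_\nu(\oD)\cap(\{0\}^{d-e}\times\bR^{e+1})\big).\]
\end{theorem}

\subsection{Ideas of proof}
Balla\"y applies Cauchy's inequality at $x$ to a small section with low order of vanishing there, and obtains a bound for the height of $x$. From the same section we construct a new global one. The order at a singular point is defined in \S~\ref{parorder}.

\begin{prop}[Proposition \ref{propkey}]\label{propintro}
Let $\oD\in\hDiv(X)$ and $x\in X(\oK)$. There is an ample $\oH\in\hDiv(X)$ such that for every rational $t>0$ there exists $c>0$ with the following property. If some $m\oD$ has a small section $s$ with $\ord_xs<cm$, then some multiple of $\oD+t\oH$ has a small section that does not vanish at $x$.
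\end{prop}

At a smooth point one can differentiate $s$, as in \cite{EKL}; this is an algebraic form of Demailly's attenuation of singularities \cite{De}. At a singular point there may be too few differential operators. The same difficulty underlies the conjecture of Boucksom, Broustet and Pacienza on non-nef loci of normal varieties \cite{BBP}.

We use a finite map to $\bA^d$ with $N$ sheets. We keep $s$ on the sheets close to the diagonal, and glue it on the other sheets to sections of $\oD+t\oH$ that are already constructed. We then take the norm and differentiate on $\bA^d$. One of the $N$ factors costs no $\oH$, so $t$ improves to nearly $(1-1/N)t$. An Izumi-type inequality that is uniform in the point and in the place allows us to iterate.

Combining norms under finite projections with a local maximum principle is an idea of Forn\ae ss and Narasimhan \cite{FN}. Wu \cite{Wu} and Fang, Han and Xia \cite{FHX} recently used it to prove the envelope property on singular varieties over a single non-Archimedean field. We do not use their results. Here all places, including the Archimedean ones, must be controlled by the same section defined over $K$.

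\subsection{Organization of the paper}
Section \ref{secloci} introduces arithmetic base loci. Sections \ref{secglue} and \ref{secizumi} contain the gluing lemma and the Izumi inequality, and section \ref{secreg} combines them to prove Proposition \ref{propintro}. Theorems \ref{thmA}, \ref{thmC}, \ref{thmD} and Corollary \ref{coroB} are proved in section \ref{secpos}, and Theorem \ref{thmE} in section \ref{secfaces}.

\subsection{Conventions and terminology}
We follow \cite{Ba}, whose statements are cited with the numbering of the arXiv version of March 2022. A global field is a finite extension of $\bQ$ or of $k(T)$, with $k$ any field. Its set of places is $\Sigma_K$, the local weights are $n_v$, and $\bC_v$ is a completed algebraic closure of $K_v$. The letter $S$ always denotes a finite non-empty set of places containing the Archimedean ones, and $1_S$ is its indicator function. On $\bC_v^n$ we use the maximum norm $|\cdot|$. The symbol $\partial^\alpha f$ denotes a Taylor coefficient (Hasse derivative) of $f$.

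\section{Adelic $\bR$-Cartier divisors and base loci}\label{secloci}

\subsection{Background}
We refer to \cite{Mo1} and \cite[\S~2]{Ba} for adelic $\bR$-Cartier divisors $\oD=(D,(g_v)_v)$. A section $s$ given by a rational function $f$ has norm $\|s\|_v=|f|_ve^{-g_v/2}$. It is \emph{small} if $\|s\|_{v,\sup}\leq1$ for all $v$. We fix $\overline\xi=(0,(\xi_v)_v)$ of arithmetic degree $1$, with constants $\xi_v\geq0$, and write $\oD(t)=\oD-t\overline\xi$.

By definition, $\oD$ is nef if it is semi-positive and $\zabs(\oD)=\inf_x\widehat h_{\oD}(x)\geq0$. By the arithmetic Nakai--Moishezon theorem (\cite{Zh}, \cite[Theorem 2.10]{Ba}), $\oA$ is ample if and only if it is semi-positive, $A$ is ample and $\zabs(\oA)>0$. In that case $\oA(\delta)$ is ample for small $\delta>0$. If moreover $A$ is a $\bQ$-divisor, the small sections of the multiples of $\oA$ have no common zero \cite[Lemma 3.17]{BMPS}.

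A valuation of maximal rank is a valuation $\nu$ of the function field of $X_{\oK}$, trivial on $\oK$, with value group $\bZ^d$ ordered lexicographically. It is evaluated on sections through local equations at its center. Let $V_m^{mt}(\oD)$ be the $K$-span of the small sections of $m\oD(t)$. If $D$ is big, $G_{\oD,\nu}(\alpha)$ is the supremum of the $t$ such that $\alpha$ lies in the closure of
\[\{\nu(s)/m\mid m\geq1,\ 0\neq s\in V_m^{mt}(\oD)\otimes_K\oK\}.\]
The definition extends to pseudo-effective $D$ in such a way that
\begin{equation}\label{eqinf}
G_{\oD,\nu}=\inf_{\oE\in\cN(\oD)}G_{\oE,\nu}\quad\text{on }\bR^d
\end{equation}
\cite[Lemmas 4.13 and 4.15]{Ba}. For all other $D$ we have $G_{\oD,\nu}=-\infty$. In every case $G_{\oD(t),\nu}=G_{\oD,\nu}-t$ and $\hD_\nu(\oD)=\{(\alpha,t)\mid0\leq t\leq G_{\oD,\nu}(\alpha)\}$.

\subsection{Arithmetic base loci}
We write $\BB$ and $\BB_+$ for the geometric stable and augmented base loci \cite{ELMNP}.

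\begin{defi}\label{defiloci}
For $\oE\in\hDiv(X)_\bQ$, let $\hB(\oE)$ be the set of common zeros of the small sections of all Cartier multiples of $\oE$. For $\oD\in\hDiv(X)_\bR$, let
\[\hB_-(\oD)=\bigcup_{\oE-\oD\text{ ample}}\hB(\oE),\qquad\hB_+(\oD)=\bigcap_{\oD-\oE\text{ ample}}\hB(\oE),\]
where $\oE$ runs over $\hDiv(X)_\bQ$.
\end{defi}

The function $\mu_x$ is superadditive and positively homogeneous. We have $\mu_x(\oE)\leq\widehat h_{\oE}(x)$, and $\mu_x(\oE)$ is finite exactly when $x\notin\BB(E)$. If $\sum_vn_v\ln\|s\|_{v,\sup}<0$, then $as^n$ is small for some $a\in K^\times$ and $n\geq1$, by Minkowski's theorem or Riemann--Roch. Hence
\begin{equation}\label{eqmu}
\mu_x(\oE)=\sup\{t\mid x\notin\hB(\oE(t))\}.
\end{equation}
Note also that $\zeta_x(\oD(t))=\zeta_x(\oD)-t$.

\begin{lemma}\label{lemmaloci}
Let $\oD\in\hDiv(X)_\bR$ and $x\in X(\oK)$.
\begin{enumerate}
\item We have $\zeta_x(\oD)\leq\widehat h_{\oD}(x)$.
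\item $x\notin\hB_-(\oD)$ if and only if $\zeta_x(\oD)\geq0$.
\item $x\notin\hB_+(\oD)$ if and only if $x\notin\BB_+(D)$ and $\zeta_x(\oD)>0$.
\item A semi-positive $\oD$ is nef if and only if $\hB_-(\oD)=\emptyset$, and ample if and only if $\hB_+(\oD)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=\sum a_iA_i$, where the $\oA_i\in\hDiv(X)$ are ample. For $\varepsilon_i>0$ with $a_i+\varepsilon_i\in\bQ$, the divisor $\oE_\varepsilon=\oD+\sum\varepsilon_i\oA_i$ lies in $\cN(\oD)$. Letting $\varepsilon\to0$ gives (1). Assertion (2) follows from \eqref{eqmu}, because $\oE\in\cN(\oD)$ implies $\oE(\delta)\in\cN(\oD)$ for small $\delta>0$.

For (3), suppose that $\oD-\oE$ is ample, and choose $\delta>0$ with $(\oD-\oE)(\delta)$ ample. For $\oE'\in\cN(\oD)$ we have $\mu_x(\oE')\geq\mu_x(\oE)+\delta$. So $\zeta_x(\oD)\geq\delta$ and $x\notin\BB_+(D)$ for all $x\notin\hB(\oE)$. Conversely, let $x\notin\BB_+(D)$ and $\zeta_x(\oD)>0$. For small $\delta_i>0$ with $a_i-\delta_i\in\bQ$, the divisor $\oE_0=\oD-\sum\delta_i\oA_i$ has $\mu_x(\oE_0)>-\infty$. Fix a rational $\tau\in(0,1)$ with $(1-\tau)\zeta_x(\oD)+\tau\mu_x(\oE_0)>0$, and take $\varepsilon_i<\tau\delta_i$. Then $\oE=(1-\tau)\oE_\varepsilon+\tau\oE_0$ satisfies $\mu_x(\oE)>0$, and $\oD-\oE$ is ample.

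For (4), if $\oD$ is nef then every element of $\cN(\oD)$ is ample, so $\hB_-(\oD)=\emptyset$. The converse follows from (1) and (2). If $\oD$ is ample, then $\oD(\delta)$ is nef for some $\delta>0$, and (3) applies. If $\hB_+(\oD)=\emptyset$, then $D$ is ample and finitely many of the open sets $X\setminus\hB(\oE)$ above cover $X$. Thus $\zabs(\oD)>0$.
\end{proof}

\subsection{Orders of vanishing}\label{parorder}
For a section $s$ of a line bundle on $X_{\oK}$, we put
\[\ord_xs=\inf_\jmath\frac{\ord_a(\jmath^*s)}{\ord_a(\jmath^*\mathfrak m_x)},\]
where $\jmath\colon(Z,a)\to(X_{\oK},x)$ runs over non-constant morphisms from smooth pointed curves. At a regular point this is the usual order. The order of a sum is at least the minimum of the orders.

\begin{lemma}\label{lemmaorder}
Let $\nu$ be a valuation of maximal rank centered at $x$. There is a constant $C$ such that $\ord_xs\leq C|\nu(s)|$ for every non-zero $s$.
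\end{lemma}

\begin{proof}
The valuation $\nu$ is an Abhyankar valuation with residue field $\oK$. By \cite[Theorem 1.1]{KK}, for any finite set of non-zero elements of its valuation ring, there is a birational model on which $\nu$ is centered at a smooth closed point $x'$, with regular parameters $u_1,\dots,u_d$, such that each element of the set is a monomial in $u$ times a unit. Take a set that contains generators of an affine neighbourhood of $x$, and whose values generate $\bZ^d$. Then $\cO_{x'}$ dominates $\cO_x$, and the $\nu(u_i)$ form a basis of $\bZ^d$.

A local equation $f$ of $s$ is a finite sum of units times the minimal monomials of its Taylor expansion at $x'$. These monomials have distinct values, so $\nu(f)=\nu(u^\alpha)$ for one of them. Hence $\ord_{x'}f\leq\alpha_1+\dots+\alpha_d\leq C|\nu(f)|$. A general smooth curve through $x'$ shows that $\ord_xs\leq\ord_{x'}f$.
\end{proof}

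\section{Adelic potentials}\label{secglue}

\subsection{A gluing lemma}
Let $V$ be a geometrically integral affine variety over $K$, and let $V^\sharp=\coprod_vV(\bC_v)$. A \emph{potential} on $V$ is a function $V^\sharp\to\bR\cup\{-\infty\}$ of the form
\[\frac1m\ln\max_i|f_i|,\qquad f_1,\dots,f_r\in\cO(V).\]
Potentials are stable under maxima, sums, positive rational multiples and pull-backs. The integer $m$ can be replaced by any multiple. The next lemma plays the role of the local maximum principle.

\begin{lemma}\label{lemmaglue}
Let $\varphi=\frac1m\ln|f|$ with $0\neq f\in\cO(V)$, and let $\psi,\chi$ be potentials such that $\varphi\leq\max\{\psi,\chi\}$. For a rational $\theta\in(0,1/2)$, put
\[\Xi=\max\{(1-\theta)\psi+\theta\chi,\ (1-2\theta)\psi+2\theta\chi\}.\]
For every $S$ and every $\varepsilon>0$, there is a potential $\Theta$ that agrees with
\[\max\{\min\{\varphi,\psi\},\ \Xi\}\]
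up to an error of at most $\varepsilon1_S$.
\end{lemma}

\begin{proof}
We may write $\psi=\frac1m\ln\max|b_i|$ and $\chi=\frac1m\ln\max|c_j|$. Let $\cO_S$ be the ring of $S$-integers. Let $M\subseteq\cO(V)[\tau]$ be the graded $\cO_S$-algebra generated by $F=f\tau$ and the family $T=(b_i\tau,c_j\tau)$. The morphism $V\times\bA^1\to\Spec M_K$ is dominant, so at every place the image of its $\bC_v$-points is dense in the analytification of $\Spec M_{K_v}$. Hence $|F|\leq|T|$ on this analytification.

\textbf{Step 1.} Suppose that the locus $T=0$ in $\operatorname{Proj}M$ is non-empty. It then contains a closed point, lying over some $v\notin S$. By flatness this point lifts to a $\bC_v$-point at which $|T|<|F|$, a contradiction. So for some $r$, the elements $1,F,\dots,F^{r-1}$ define a graded surjection $\Lambda\to M$, where $\Lambda$ is free of rank $r$ over the polynomial ring $\cO_S[T]$.

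\textbf{Step 2.} We claim that there are identities
\begin{equation}\label{eqdiv}
f^n=\sum_{i<r,\ i+|\beta|+|\beta'|=n}q_{i\beta\beta'}f^ib^\beta c^{\beta'},\qquad q_{i\beta\beta'}\in\cO_S,
\end{equation}
with $\sum|q_{i\beta\beta'}|_v\leq e^{o(n)}$ for all $v\in S$. Here $|\beta|$ is the sum of the entries of $\beta$.

For $v\in S$, give $\Lambda_{K_v}$ the $\ell^1$-norm of the coefficients and $M_{K_v}$ the quotient norm. The latter is submultiplicative up to a constant. By the spectral radius formula \cite[Theorem 1.3.1]{Be}, $\lim\|F^n\|^{1/n}$ is the maximum of $|F|$ over the bounded multiplicative semi-norms. These satisfy $|T|\leq1$, hence $|F|\leq1$. So $F^n$ has a homogeneous lift $Q_v\in\Lambda_{K_v}$ of norm at most $e^{o(n)}$.

Let $Q\in\Lambda$ be any homogeneous lift of $F^n$. The kernel of $\Lambda\to M$ is finitely generated, so its part of degree $n$ is spanned over $\cO_S$ by $n^{O(1)}$ elements $k_j$ of bounded norm. By flatness, $Q-Q_v=\sum_ja_{j,v}k_j$ with $a_{j,v}\in K_v$. Now $\prod_{v\in S}K_v$ is the sum of $\cO_S$ and a bounded set (in the function field case, by Riemann--Roch). Choose $a_j\in\cO_S$ with $|a_j-a_{j,v}|_v$ bounded for all $v\in S$. The lift $Q-\sum a_jk_j$ gives \eqref{eqdiv}.

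\textbf{Step 3.} Take $n\geq r/\theta$, and let $\sigma$ be the sum of the terms of \eqref{eqdiv} with $|\beta|\geq(1-2\theta)n$. Put $\Theta=\max\{\frac1{mn}\ln|\sigma|,\Xi\}$.

Where $\chi\geq\psi$, each monomial $f^ib^\beta c^{\beta'}$ in $\sigma$ is bounded by $e^{mn\Xi}$, and $\min\{\varphi,\psi\}\leq\Xi$. Where $\psi\geq\chi$, we have $\min\{\varphi,\psi\}=\varphi$. There each monomial in $f^n-\sigma$ has $|\beta'|\geq\theta n$, and so is bounded by $e^{mn\Xi}$. In both regions $\Theta$ equals the required function if $v\notin S$, and differs from it by $o(1)$, uniformly, if $v\in S$.
\end{proof}

\subsection{Gauges and weights}\label{parweights}
Let $V\subseteq\bA^n$ be closed. A \emph{gauge} on $V$ is a potential
\[\ell(z)=k\big(\ln\max\{1,|z|\}+\ln\max\{1,|a_1|_v,\dots,|a_r|_v\}\big),\]
with $k\geq1$ an integer and $a_i\in K$, where the second logarithm is at least $1_S$ for some $S$. We have $\ell(z')\leq2\ell(z)$ if $|z'-z|\leq1$.

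A function $w\colon V^\sharp\to\bR$ is a \emph{weight} if there is a gauge $\ell$ such that $|w|\leq\ell$ and, for every $\varepsilon>0$, there exists $R$ with
\begin{equation}\label{eqweight}
|z'-z|<e^{-R\ell(z)}\ \Longrightarrow\ |w(z')-w(z)|\leq\varepsilon\ell(z).
\end{equation}
These conditions persist when $\ell$ is enlarged. For $f\in\cO(V)$ and a large enough gauge, we have $|f(z)|\leq e^{\ell(z)}$, and $|f(z')-f(z)|\leq e^{\ell(z)}|z'-z|$ if $|z'-z|\leq1$. It follows that weights form a vector space, stable under pull-back. It also follows that $\ln\max|f_i|$ is a weight when the $f_i$ generate the unit ideal.

Now let $\oD\in\hDiv(X)$ and $x\in X(\oK)$. After a linear equivalence we can assume that $x\notin\Supp D$. We can then choose an embedding $X\subseteq\bP^n$ such that $U_0=X\cap\bA^n$ is an arbitrarily small neighbourhood of $x$, disjoint from $\Supp D$. Let $H_\infty$ be the hyperplane section at infinity.

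\begin{lemma}\label{lemmaweight}
The function $w=(g_v/2)_v$ is a weight on $U_0$. For each gauge $\ell$ on $U_0$, the pair $\oH=(kH_\infty,2\ell)$ is an ample adelic Cartier divisor. Every $f\in\cO(U_0)$ with $\ln|f|\leq m(w+t\ell)$ is a small section of $m(\oD+t\oH)$.
\end{lemma}

\begin{proof}
Write $D$ as a difference of two very ample divisors supported at infinity, and choose bases of their spaces of sections. This gives a weight $w_0=\ln\max|f_i|-\ln\max|f'_j|$ such that $w-w_0$ is zero for almost all $v$, and extends continuously to $X_{\bC_v}^{\mathrm{an}}$ for the others. A continuous function on $X^{\mathrm{an}}_{\bC_v}$ is bounded, and it is uniformly continuous on $U_0(\bC_v)$. Indeed, this holds for the functions $|P(z)|/\max\{1,|z|\}^j$ with $\deg P\leq j$; these separate points, so the Stone--Weierstrass theorem applies. Hence $w$ is a weight.

The divisor $\oH$ is a multiple of $H_\infty$ with its Weil metric, twisted by constants of positive degree, so it is ample. The last assertion follows from the normality of $X$ and the density of $U_0(\bC_v)$ in $X_{\bC_v}^{\mathrm{an}}$.
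\end{proof}

\section{An adelic Izumi inequality}\label{secizumi}

Izumi's theorem \cite{Iz} bounds the order of a product in terms of the orders of its factors; see \cite{Po} for uniformity in the point. We need a version for supremum norms that is also uniform in the place.

In this section, $U\subseteq\bA^n_K$ is a closed subvariety that admits a surjective projective morphism $p\colon Y\to U$ with geometrically connected fibers, where $Y$ is smooth of dimension $d$ over $K$. For $z\in U(\bC_v)$, let $B(z,\rho)=\{z'\in U(\bC_v)\mid|z'-z|<\rho\}$. An \emph{$S$-scale at $z$} is a number $\lambda>0$ such that $\lambda\geq\ln|z|$ and $\lambda\geq1_S(v)$.

\begin{prop}\label{propizumi}
There exist $S$ and $C_0\geq1$ with the following property. For every $v$, every $z\in U(\bC_v)$ and every $S$-scale $\lambda$ at $z$, there is an analytic map $\sigma$ from the closed unit polydisc of $\bC_v^d$ to $B(z,e^{-\lambda})$ such that
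\[\sup_{B(z,e^{-C_0\lambda})}|f|\leq\sup_{|\tau|\leq e^{-\lambda}}|f(\sigma(\tau))|\qquad\text{for all }f\in\cO(U_{\bC_v}).\]
\end{prop}

\begin{proof}
Suppose that each pair $i=(S,C_0)$ has a counterexample $(v_i,z_i,\lambda_i)$. These pairs form a directed set. Fix an ultrafilter on it that contains all its tails; ``almost all $i$'' refers to this ultrafilter. The ultraproduct of the fields $\bC_{v_i}$ is algebraically closed. Call an element $(a_i)$ of it \emph{moderate} if, for some $k$, we have $|a_i|\leq e^{k\lambda_i}$ for almost all $i$. The moderate elements form a valuation ring $\cR$ containing $K$. Its maximal ideal consists of the elements such that, for each $k$, we have $|a_i|\leq e^{-k\lambda_i}$ for almost all $i$.

Let $F$ be a maximal subfield of $\cR$ containing $K$. It is algebraically closed, because $\cR$ is integrally closed. It maps onto the residue field, since a lift of a transcendental residue class would generate a larger subfield. A finitely generated $K$-subalgebra of $F$ maps to $\bC_{v_i}$ for almost all $i$. So any finite collection of varieties and morphisms over $F$ specializes to $\bC_{v_i}$ for almost all $i$, with moderate coefficients. We drop the index $i$ from now on, and all analytic statements are meant for almost all $i$.

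Let $y\in Y(F)$. A \emph{chart} at $y$ is an affine neighbourhood $Y_0\subseteq Y_F$, embedded in an affine space, with an \'etale map $\mathbf t\colon Y_0\to\bA^d$. The equations of $Y_0$ and the inverse of the relevant Jacobian at $y$ are moderate. So the contraction proof of the inverse function theorem gives, for $k$ large, an analytic section of $\mathbf t$ through $y$ on the polydisc of radius $e^{-k\lambda}$. Let $P_k(y)$ be its image. The same proof shows that each $P_k(y)$ contains a ball of $Y_0$ with center $y$ and radius $e^{-k'\lambda}$ for some $k'$, and that each such ball contains some $P_k(y)$. In particular, different charts give cofinal families $(P_k(y))_k$.

The point $z\in U(\cR)$ reduces to a point $\bar z\in U(F)$.

\begin{claim}\label{claim}
Let $y,y'\in Y(F)$ lie over $\bar z$. For every large $k$ there is $k'$ such that, for almost all $i$,
\[\sup_{P_{k'}(y')}|f\circ p|\leq\sup_{P_k(y)}|f\circ p|\qquad\text{for all }f\in\cO(U_{\bC_v}).\]
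\end{claim}

\begin{proof}
This relation between $y$ and $y'$ is transitive, and the fiber over $\bar z$ is connected and projective. So we may assume that $y=\jmath(a_0)$ and $y'=\jmath(a_1)$, where $\jmath$ maps a smooth connected projective curve $Z$ to this fiber and $a_0\neq a_1$. By inserting a general point of $Z$, we may also assume that $y$ and $y'$ lie in one chart $(Y_0,\mathbf t)$. Let $Z^\circ=Z\setminus\{a_0\}$, an affine curve.

For $f\in\cO(U)$, let $f_\alpha=\jmath^*\partial_{\mathbf t}^\alpha(f\circ p)$. The map $f\mapsto\sum f_\alpha\tau^\alpha$ is a ring homomorphism to $F(Z)[[\tau]]$. The function $f_0$ is constant, and all the $f_\alpha$ are regular on $\jmath^{-1}(Y_0)$. At the finitely many other points, $f_\alpha$ has a pole of order $O(|\alpha|)$. This is Eisenstein's argument: the increments $\upsilon(\tau)$ of the coordinates of $Y_0$ solve a polynomial system $\upsilon=L\tau+Q(\upsilon,\tau)$ over $F(Z)$, with $Q$ of order at least $2$. If $\varpi$ is a local parameter and $j$ is large, this system acquires regular coefficients after rescaling $\upsilon$ by $\varpi^j$ and $\tau$ by $\varpi^{2j}$. Applying this to generators of $\cO(U)$, we find $u\in\cO(Z^\circ)$ with $u(a_1)=1$ such that
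\begin{equation}\label{eqreg}
u^{|\alpha|}f_\alpha\in\cO(Z^\circ)\qquad\text{for all $f$ and }\alpha.
\end{equation}

These infinitely many conditions specialize simultaneously. To see this, spread the data out over a normal finitely generated $K$-subalgebra $A\subset F$, with $Z_A$ smooth with geometrically connected fibers. The function $u^{|\alpha|}f_\alpha$ is regular on the generic fiber of $Z_A^\circ$. It is also regular on the open set $Z_A^\circ\cap\jmath^{-1}(Y_0)$, which meets every fiber. By normality it is regular on $Z_A^\circ$. So \eqref{eqreg} holds over $\bC_v$, and by linearity it holds for all $f\in\cO(U_{\bC_v})$.

Choose a non-constant $\omega\in\cO(Z^\circ)$. It defines a finite map $Z^\circ\to\bA^1$. Take $\rho\in|\bC_v^\times|$ between $e^{l\lambda}$ and $e^{(l+1)\lambda}$, and let $W=\{|\omega|=\rho\}$. For $l$ large, we have $\rho\geq|\omega(a_1)|$ and $\jmath(W)\subseteq P_{k+1}(y)$. Indeed, $W$ then avoids the finitely many points outside $\jmath^{-1}(Y_0)$. Moreover, if a rational function vanishes at $a_0$, the only pole of $\omega$, then the non-leading coefficients of its characteristic polynomial over $F(\omega)$ vanish at $\omega=\infty$. So for any given $k''$, this function is at most $e^{-k''\lambda}$ on $W$ once $l$ is large. Fix such an $l$. Since $u$ is integral over $F[\omega]$, we have $|u|\leq e^{k_1\lambda}$ on $W$ for some $k_1$.

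Let $\|f\|=\sup_{P_k(y)}|f\circ p|$. Cauchy's inequality gives $|f_\alpha|\leq e^{(k+1)\lambda|\alpha|}\|f\|$ on $W$. By \eqref{eqreg} and the maximum principle on $\{|\omega|\leq\rho\}$,
\[|f_\alpha(a_1)|\leq e^{(k+1+k_1)\lambda|\alpha|}\|f\|.\]
Summing the Taylor series at $y'$, we get $|f\circ p|\leq2^d\|f\|$ on $P_{k'}(y')$, for some $k'$ independent of $f$. Applying this to the powers of $f$ removes the factor $2^d$.
\end{proof}

Fix $y\in Y(F)$ over $\bar z$. For $k$ large, $p(P_k(y))\subseteq B(z,e^{-\lambda})$. Restrict the section through $y$ to a closed polydisc with radius in $|\bC_v^\times|$, strictly between $e^{-(k+1)\lambda}$ and $e^{-k\lambda}$. Rescaling it and composing with $p$, we get a map $\sigma$ from the unit polydisc to $B(z,e^{-\lambda})$. As we started from counterexamples, there are $z'\in B(z,e^{-C_0\lambda})$ and $f$ with
\[|f(z')|>\sup_{P_{k+2}(y)}|f\circ p|.\]
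Since $C_0\to\infty$ along the ultrafilter, $z'$ lies in $U(\cR)$ and reduces to $\bar z$. Since $p$ is proper and surjective, $z'$ lifts to a point of $Y(\cR)$. Let $y'\in Y(F)$ be the reduction of this lift. For every $k'$ the lift lies in $P_{k'}(y')$, which contradicts Claim \ref{claim}.
\end{proof}

\begin{coro}\label{coroizumi}
Let $S,C_0,v,z,\lambda$ be as in Proposition \ref{propizumi}, and let $\eta>0$. If $v$ is Archimedean, assume that $\lambda$ is large enough in terms of $\eta$ and $d$. Let $f_1,\dots,f_N\in\cO(U_{\bC_v})$ and $a,b\in\bR$ satisfy
\[\sup_{B(z,e^{-C_0\lambda})}\ln|f_j|\geq a,\qquad\sup_{B(z,1)}\ln|f_j|\leq b\qquad(1\leq j\leq N).\]
Then $\sup_{B(z,e^{-\lambda})}\frac1N\ln|f_1\cdots f_N|\geq a-\eta(b-a)$.
\end{coro}

\begin{proof}
If $v$ is non-Archimedean, apply the multiplicativity of the Gauss norm to the $f_j\circ\sigma$. Otherwise, let $I_j$ be the mean of $\ln|f_j\circ\sigma|$ on the unit torus. The Poisson inequality gives
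\[b-a\geq\Big(\frac{1-e^{-\lambda}}{1+e^{-\lambda}}\Big)^d(b-I_j).\]
So $I_j\geq a-\eta(b-a)$, and we average over $j$.
\end{proof}

\section{Regularization of small sections}\label{secreg}

\subsection{Regularization of potentials}
Let $U$ be normal and geometrically integral, and assume that it satisfies the hypothesis of section \ref{secizumi}. Assume also that there are a finite surjective morphism $\pi\colon U\to\bA^d$ and a group $\cG$ of $N$ automorphisms of $U$ over $\bA^d$, such that $K(U)^\cG$ is purely inseparable over $K(\bA^d)$. Then $\cG$ is transitive on the geometric fibers of $\pi$. We embed $U$ in $\bA^n$ by coordinates that are permuted by $\cG$ and include those of $\pi$. For a gauge $\ell$, we put $\ell(z,z')=\max\{\ell(z),\ell(z')\}$.

\begin{theorem}\label{thmreg}
Let $w$ be a weight on $U$. There is a gauge $\ell$ such that the following statement holds for every $t>0$.
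\begin{itemize}
\item[$(\mathrm P_t)$] There is a rational $c\in(0,1]$ such that, for every $\varphi=\frac1m\ln|f|\leq w$ with $0\neq f\in\cO(U)$, there is a potential $\psi\leq w+t\ell$ satisfying
\[\varphi(z')\leq\max\{\psi(z),\ 3\ell(z,z')+c\ln|z'-z|\}\]
for all $v$ and all $z,z'\in U(\bC_v)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S$ and $C_0$ be given by Proposition \ref{propizumi}. Choose $\ell\geq1_S$ so that $|w|\leq\ell$ and \eqref{eqweight} holds. After enlarging $\ell$, we have
\begin{equation}\label{eqloj}
\ell(z')\leq C\ell(z),\qquad\min_{\gamma\in\cG}\ln|\gamma z'-z|\leq C\ell(z)+C^{-1}\ln|\pi z'-\pi z|
\end{equation}
whenever $|\pi z'-\pi z|\leq1$. The first inequality holds because $\pi$ is finite. The second holds by the Nullstellensatz: a power of the product of the ideals $(\gamma z'-z)$ lies in the ideal $(\pi z'-\pi z)$. Here and below, $C$ denotes constants depending only on $U,\pi,\cG,w,\ell$. The symbols $w$ and $\ell$ without argument are evaluated at $z$.

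The statement $(\mathrm P_3)$ holds with $\psi=2\ell$ and $c=1$. So it is enough to prove that, for $t\leq3$ and small rational $\eta>0$,
\begin{equation}\label{eqstep}
(\mathrm P_t)\ \Longrightarrow\ (\mathrm P_{t'+C\eta}),\qquad\text{where }t'=(1-1/N)t.
\end{equation}
Let $c,\varphi,\psi$ be as in $(\mathrm P_t)$, and let $\theta\in(0,\eta]$ be rational. The integers $R_0,\dots,R_3\geq1$ below depend on $\theta,\eta,c$, but not on $\varphi$ or $\psi$.

\textbf{Step 1: gluing.} Apply Lemma \ref{lemmaglue} on $U\times U$ to $\varphi(z')$, $\psi(z)$ and $\chi=3\ell(z,z')+c\ln|z'-z|$, with $\varepsilon=\theta$. We obtain $\Xi$ and a potential $\Theta$. If $|\pi z'-\pi z|\leq1$, then $\chi\leq C\ell$ by \eqref{eqloj}, and hence
\begin{equation}\label{eqfar}
\Theta(z,z')\leq w+(t+C\theta)\ell\leq C\ell.
\end{equation}
For $R_0$ large, the condition $|z'-z|<e^{-R_0\ell}$ implies $\varphi(z')\leq w+\theta\ell$ and $\chi\leq-3\ell/\theta$. It therefore implies the better bound
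\begin{equation}\label{eqnear}
\Theta(z,z')\leq w+C\theta\ell.
\end{equation}

\textbf{Step 2: taking the norm.} There is a potential $\Omega$ on $U\times\bA^d$ such that $\Omega(z,\pi z')$ agrees with $\frac1N\sum_\gamma\Theta(z,\gamma z')$ up to $\theta1_S$. Indeed, write this $\cG$-invariant potential as $\frac1M\ln\max_{i,\gamma}|\gamma^*F_i|$ with $M$ large. Let $e_{ij}$ be the $j$-th elementary symmetric function of $(\gamma^*F_i)_\gamma$. Then $\max_j|e_{ij}|^{1/j}$ equals $\max_\gamma|\gamma^*F_i|$, up to a factor depending only on $N$ at Archimedean places. Finally, a power of $e_{ij}$ is a regular function on $U\times\bA^d$.

By \eqref{eqfar}, $\Omega(z,u)\leq C\ell$ if $|u-\pi z|\leq1$. By \eqref{eqloj}, there is $R_1$ such that when $|u-\pi z|<e^{-R_1\ell}$, the bound \eqref{eqnear} applies to at least one of the $N$ terms. For such $u$,
\begin{equation}\label{eqgain}
\Omega(z,u)\leq w+(t'+C\theta)\ell.
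\end{equation}

\textbf{Step 3: differentiating.} Write $\Omega=\frac1M\ln\max|P_i(z,u)|$ with $M$ large. Put $c_1=\theta/R_1$, and define a potential on $U$ by
\[\psi_\theta(z)=\frac1M\ln\max_{i,\ |\alpha|\leq c_1M}|\partial_u^\alpha P_i(z,\pi z)|.\]
Cauchy's inequality and \eqref{eqgain} give
\begin{equation}\label{equpper}
\psi_\theta\leq w+(t'+C\theta)\ell.
\end{equation}
Now split the Taylor series of $P_i(z,\cdot)$ at $\pi z$ at the order $c_1M$, and bound the higher coefficients by Cauchy's inequality on the unit polydisc. For $|u-\pi z|\leq1$ we obtain
\begin{equation}\label{eqtaylor}
\Omega(z,u)\leq\max\{\psi_\theta(z)+\theta\ell,\ C\ell+c_1\ln|u-\pi z|\}.
\end{equation}

\textbf{Step 4: choice of parameters.} Take $R_2$ so large that $c_1R_2$ exceeds a constant $C$ specified in Step 5, and that Corollary \ref{coroizumi} applies with $\eta$ to Archimedean scales that are at least $R_2$. Take $R_3=R_3(\theta)\geq\max\{C_0R_2+1,\eta/\theta\}$. Choose $\theta_1=\eta$ and then $\theta_2,\dots,\theta_N$ successively, so that $\eta/\theta_{j+1}\geq R_3(\theta_j)$. The $N$ intervals $(\eta/\theta_j,R_3(\theta_j)]$ are pairwise disjoint. Put
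\[\psi^*=\max_j\psi_{\theta_j},\qquad c'=\min\{c,1/R_3(\theta_N)\}.\]
The number $c'$ does not depend on $\varphi$.

\textbf{Step 5: the lower bound.} Let $z,z'$ be such that
\[a:=\varphi(z')>3\ell(z,z')+c'\ln|z'-z|.\]
Since $a\leq\ell(z')$, we have $|z'-z|<1$ and $a\leq2\ell$. By $(\mathrm P_t)$, we have $\psi(z)\geq a$. Let $\lambda$ be slightly larger than $3\ell-a$. Then
\[\lambda>\ell,\qquad|a|\leq2\lambda,\qquad|z'-z|<e^{-\lambda/c'}.\]
One of our $N$ intervals contains none of the $N-1$ values $-\lambda^{-1}\ln|\gamma z-z|$ with $\gamma\neq1$. Let $\theta$ be the corresponding $\theta_j$.

For each $\gamma\in\cG$ there is a point $z_\gamma\in B(z,e^{-C_0R_2\lambda})$ with $\Theta(z,\gamma z_\gamma)\geq a-4\eta\lambda$. Indeed, there are two cases.
\begin{itemize}
\item If $\ln|\gamma z-z|\geq-\eta\lambda/\theta$, then $\Xi(z,\gamma z)\geq(1-\theta)a-\eta\lambda$. We take $z_\gamma=z$.
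\item If $\ln|\gamma z-z|<-R_3\lambda$, we take $z_\gamma=\gamma^{-1}z'$. Then $|z_\gamma-z|=|z'-\gamma z|<e^{-(R_3-1)\lambda}$, and $\Theta(z,z')\geq a-\theta\ell$ because $\min\{\varphi(z'),\psi(z)\}=a$.
\end{itemize}
By \eqref{eqfar}, $\Theta(z,\gamma\,\cdot)\leq C\lambda$ on $B(z,1)$. Among the functions defining $\Theta(z,\gamma\,\cdot)$, choose one that is largest at $z_\gamma$. Apply Corollary \ref{coroizumi} to these $N$ functions, with the scale $R_2\lambda$. It yields $z''\in B(z,e^{-R_2\lambda})$ such that
\[\Omega(z,\pi z'')\geq a-C\eta\lambda\geq-C\lambda.\]
For $u=\pi z''$, the second term in \eqref{eqtaylor} is at most $(C-c_1R_2)\lambda$. We require in Step 4 that this be smaller than the lower bound $-C\lambda$ just obtained. Then $\psi_\theta(z)\geq a-C_1\eta\lambda$, where $C_1$ is a constant of the same kind as $C$, which we take to be an integer. Letting $\lambda$ decrease to $3\ell-a$, we get
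\[\psi^*(z)\geq(1+C_1\eta)a-3C_1\eta\ell.\]

The potential $\psi'=(\psi^*+3C_1\eta\ell)/(1+C_1\eta)$ thus satisfies $\psi'(z)\geq\varphi(z')$. By \eqref{equpper}, we also have $\psi'\leq w+(t'+C\eta)\ell$. This proves \eqref{eqstep}, with the constant $c'$.
\end{proof}

\subsection{Small sections that do not vanish at a given point}

\begin{prop}\label{propkey}
Let $\oD\in\hDiv(X)$ and $x\in X(\oK)$. There is an ample $\oH\in\hDiv(X)$ such that for every rational $t>0$ there exists $c>0$ with the following property. If some $m\oD$ has a small section $s$ with $\ord_xs<cm$, then $x\notin\hB(\oD+t\oH)$.
\end{prop}

\begin{proof}
Let $U_0\ni x$ and $w$ be as in Lemma \ref{lemmaweight}. Choose a finite surjective map $U_0\to\bA^d$. Let $U_1$ be the normalization of $\bA^d_{\oK}$ in a normal closure of $\oK(X)/\oK(\bA^d)$, and let $\cG_1$ be the automorphism group of this closure. By de Jong's theorem \cite[Theorem 7.3]{dJ}, there are a smooth quasi-projective variety $Y$, a finite group $\cG$ of automorphisms of $Y$ surjecting onto $\cG_1$, and an equivariant alteration $Y\to U_1$, such that $\oK(Y)^\cG$ is purely inseparable over $\oK(U_1)^{\cG_1}$.

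Let $U$ be the normalization of $\bA^d_{\oK}$ in $\oK(Y)$. The morphism $Y\to U$ is projective and birational, so its fibers are connected. All these data descend to a finite extension $K'$ of $K$. Thus Theorem \ref{thmreg} applies to $U$ over $K'$, and we have a finite surjective morphism $q\colon U\to U_0$. By Galois invariance, we may regard $U^\sharp$ as made of the $\bC_v$-points of the $K$-scheme $U$.

Let $\ell$ be the gauge given by Theorem \ref{thmreg} for $w\circ q$. Since $q$ is finite, $\ell\leq\ell_0\circ q$ for some gauge $\ell_0$ on $U_0$. Let $\oH$ be the divisor attached to $\ell_0$ in Lemma \ref{lemmaweight}. Choose $e$ such that $\mathfrak m_{\tilde x}^e\subseteq\mathfrak m_x\cO_{\tilde x}$ for all $\tilde x\in U(\oK)$ over $x$. Let $c_0$ be the constant of $(\mathrm P_{t/2})$, and put $c=c_0/e$.

Let $s$ be as in the statement. It corresponds to $f\in\cO(U_0)$ with $\varphi=\frac1m\ln|q^*f|\leq w\circ q$. Let $\psi$ be given by $(\mathrm P_{t/2})$. Lifting to $U$ a curve that witnesses $\ord_xs<cm$, we get a pointed curve $\jmath\colon(Z,a)\to(U_{\oK},\tilde x)$ with $q(\tilde x)=x$ and
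\[\ord_a(\jmath^*q^*f)<c_0m\ord_a(\jmath^*\mathfrak m_{\tilde x}).\]
Fix a place. As $z'$ tends to $\tilde x$ along this curve, $\varphi(z')-c_0\ln|z'-\tilde x|$ tends to $+\infty$. Hence $\psi(\tilde x)>-\infty$. So there are $b\in\cO(U)$ and $M\geq1$ with
\[b(\tilde x)\neq0,\qquad\ln|b|\leq M(w+t\ell_0/2)\circ q.\]
Replacing $b$ by a power, we can take $M$ large and divisible.

Let $T^r+b_1T^{r-1}+\dots+b_r$ be the minimal polynomial of $b$ over $K(X)$, so that $r\leq\deg q$. The $b_j$ lie in $\cO(U_0)$ by normality. At any point $z$ of $U_0$, the roots of this polynomial are the values of $b$ on $q^{-1}(z)$. Hence some $b_j$ does not vanish at $x$. Moreover $\ln|b_j|\leq jM(w+t\ell_0)$, because the Archimedean factor $2^r$ is absorbed when $M$ is large. By Lemma \ref{lemmaweight}, $b_j$ is a small section of $jM(\oD+t\oH)$.
\end{proof}

\section{Local positivity via arithmetic Okounkov bodies}\label{secpos}

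\subsection{The concave transform at the origin}

\begin{theorem}\label{thmmain}
Let $\oD\in\hDiv(X)_\bR$, and let $\nu$ be a valuation of maximal rank centered at $x\in X(\oK)$. Then $G_{\oD,\nu}(0)=\zeta_x(\oD)\leq\widehat h_{\oD}(x)$.
\end{theorem}

\begin{proof}
The inequality is Lemma \ref{lemmaloci} (1). If $D$ is not pseudo-effective, both sides of the equality are $-\infty$. So we assume that $D$ is pseudo-effective. Then $E$ is big for every $\oE\in\cN(\oD)$. A section that does not vanish at $x$ has valuation $0$, so $G_{\oE,\nu}(0)\geq\mu_x(\oE)$ by \eqref{eqmu}. By \eqref{eqinf}, it follows that $G_{\oD,\nu}(0)\geq\zeta_x(\oD)$.

For the converse, by twisting it suffices to show that $G_{\oD,\nu}(0)>0$ implies $\mu_x(\oE)\geq0$ for every $\oE\in\cN(\oD)$. We have $G_{\oE,\nu}(0)>0$. So there are non-zero $\tilde s\in V_m^0(\oE)\otimes_K\oK$ with $|\nu(\tilde s)|/m$ arbitrarily small. Taking powers, we can make $m$ as divisible as we wish. By Lemma \ref{lemmaorder}, $\ord_x\tilde s/m$ is arbitrarily small. The section $\tilde s$ is a linear combination of small sections, and one of them has order at most $\ord_x\tilde s$. Proposition \ref{propkey}, applied to a Cartier multiple of $\oE$, gives $\oH$ such that
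\begin{equation}\label{eqH}
\mu_x(\oE+t\oH)\geq0\qquad\text{for all rational }t>0.
\end{equation}

The same argument applies to an element $\oE'\in\cN(\oD)$ with $E-E'$ ample. It gives $H'$ with $x\notin\BB(E'+tH')$ for all rational $t>0$, and therefore $x\notin\BB_+(E)$. Hence $\mu_x(\oE-\delta\oH)$ is finite for some rational $\delta>0$. By superadditivity and \eqref{eqH},
\[(\delta+t)\mu_x(\oE)\geq\delta\mu_x(\oE+t\oH)+t\mu_x(\oE-\delta\oH)\geq t\mu_x(\oE-\delta\oH).\]
We conclude by letting $t$ tend to $0$.
\end{proof}

\subsection{The restricted base locus}

\begin{coro}\label{corominus}
For $\oD\in\hDiv(X)_\bR$ and any $\nu$ centered at $x$, we have $0\in\hD_\nu(\oD)$ if and only if $x\notin\hB_-(\oD)$.
\end{coro}

\begin{proof}
Combine Theorem \ref{thmmain} with Lemma \ref{lemmaloci} (2).
\end{proof}

\begin{coro}\label{coroinf}
If $D$ is nef and big, then $\inf_{\Delta_\nu(D)}G_{\oD,\nu}=\inf_x\zeta_x(\oD)$ for every $\nu$.
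\end{coro}

\begin{proof}
The left-hand side does not depend on $\nu$ \cite[Lemma 4.6]{Ba}. Since $D$ is nef, $0\in\Delta_\nu(D)$ for all $\nu$. Every $x$ is the center of some $\nu$, so Theorem \ref{thmmain} gives the inequality $\leq$.

Conversely, by twisting we may assume that $\zeta_x(\oD)\geq0$ for all $x$, and we must show that $G_{\oD,\nu}\geq0$ on $\Delta_\nu(D)$. Let $\oE\in\cN(\oD)$. Then $E$ is ample, and $\hB(\oE(\delta))=\emptyset$ for some $\delta>0$. So finitely many small sections of one multiple of $\oE(\delta)$ have no common zero. The ring $\bigoplus_n\Gamma(X,nE)$ is a finite module over the subalgebra that they generate. Up to a scalar, a module generator of degree $j$ is a small section of $j\oE+C\overline\xi$ for some $C$. Hence $\Gamma(X,nE)=V_n^0(\oE)$ for large $n$. Thus $G_{\oE,\nu}\geq0$ on $\Delta_\nu(E)\supseteq\Delta_\nu(D)$, and we apply \eqref{eqinf}.
\end{proof}

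\subsection{The augmented base locus}
We refer to \cite[Examples 4.2 and 4.3]{Ba} for the valuations attached to admissible and infinitesimal flags. Let $\Sigma_\lambda$ be the standard simplex $\{\alpha\in\bR_+^d\mid\sum\alpha_i\leq\lambda\}$ in the first case, and $\Delta_\lambda^{-1}$ in the second.

\begin{coro}\label{coroplus}
Let $\oD\in\hDiv(X)_\bR$, and let $\nu$ be centered at $x$. The following are equivalent:
\begin{enumerate}
\item $x\notin\hB_+(\oD)$;
\item $x\notin\BB_+(D)$ and $G_{\oD,\nu}(0)>0$.
\end{enumerate}
If $X$ is smooth and $\nu$ comes from an admissible or infinitesimal flag, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $\Sigma_\lambda\times\{\lambda\}\subseteq\hD_\nu(\oD)$ for some $\lambda>0$.
\end{enumerate}
\end{coro}

\begin{proof}
The equivalence of (1) and (2) follows from Theorem \ref{thmmain} and Lemma \ref{lemmaloci} (3).

Assume (1), and write $\oD=\oA+\oE$ with $\oA$ ample and $x\notin\hB(\oE)$. Multiplying by powers of a small section that does not vanish at $x$, we get $\hD_\nu(\oA)\subseteq\hD_\nu(\oD)$. Ample divisors satisfy (3) by \cite[Corollaries 5.7 and 5.8]{Ba}, so $\oD$ does too.

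Assume (3). Then $G_{\oD,\nu}(0)>0$ and $\Sigma_\lambda\subseteq\Delta_\nu(D)$; in particular $D$ is big. On a smooth variety, this inclusion implies $x\notin\BB_+(D)$ by \cite{KL1,KL2} and \cite[Theorem 1.1]{PS}. So (2) holds.
\end{proof}

\begin{example}\label{example}
Let $X=\bP^1_\bQ$ and $D=[\infty]$, with $g_p/2=\ln\max\{1,|z|_p\}$ at the finite places. Define $\oD$ and $\oD'$ by
\[g_\infty/2=\max\{\ln|z|,-e|z|\},\qquad g'_\infty/2=\max\{\ln|z|,-1\}.\]
We have $g_\infty\geq g'_\infty$, with equality for $|z|\geq1/e$. By the maximum principle, $\oD$ and $\oD'$ give the same supremum norms, and hence the same concave transforms. The product formula gives $\zabs(\oD)=0$ and $\zabs(\oD')=-1$. Moreover $\oD'+\overline\xi$ is nef, whereas $\oD+\overline\xi$ is not semi-positive, because $g_\infty$ has a strict local maximum at $0$. So the concave transforms determine neither the absolute minimum nor nefness.
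\end{example}

\section{Heights of subvarieties}\label{secfaces}

The center of an admissible flag is smooth, so here it is enough to differentiate.

\begin{proof}[Proof of Theorem \ref{thmE}]
The case $e=0$ follows from Theorem \ref{thmmain}, so let $e\geq1$. Replacing $\oD$ by the divisors $\oE_\varepsilon$ from the proof of Lemma \ref{lemmaloci} enlarges $\hD_\nu(\oD)$, and changes $h_{\oD}(Y)$ arbitrarily little. By homogeneity, we may thus assume that $\oD\in\hDiv(X)$ is ample.

Let $x$ be the center of the flag. Choose $U_0\ni x$ as in Lemma \ref{lemmaweight}, with \'etale coordinates $t_1,\dots,t_d$ such that the member of codimension $j$ of the flag is $\{t_1=\dots=t_j=0\}$. Then $\nu(f)$ is the lexicographically smallest exponent in the Taylor series of $f$ at $x$. Fix a large gauge $\ell$, with associated divisor $\oH$, and a rational $\varepsilon>0$. By the inverse function theorem and \eqref{eqweight}, there is $R$ such that each $z\in U_0^\sharp$ is the center of an open coordinate polydisc of radius $e^{-R\ell(z)}$ on which $w\leq w(z)+\varepsilon\ell(z)$. By Cauchy's inequality and Lemma \ref{lemmaweight}, for every $t\in\bR$ we get
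\[\partial^\alpha\big(V_m^{mt}(\oD)\big)\subseteq V_m^{mt}(\oD+2\varepsilon\oH)\qquad\text{if }R|\alpha|\leq\varepsilon m.\]

Let $\beta\in\bR^e$ and $t<G_{\oD,\nu}(0,\beta)$. There are $f\in V_m^{mt}(\oD)\otimes_K\oK$, with $m$ divisible, such that $\nu(f)=(\alpha',\beta')$ and $\nu(f)/m$ is arbitrarily close to $(0,\beta)$. The restriction of $\partial^{(\alpha',0)}f$ to $Y$ is non-zero, and has valuation $\beta'$ for the induced flag. Let $\overline L$ be the pull-back of $\oD+2\varepsilon\oH$ to the normalization of $Y$. We have shown that the concave transform of $\overline L$ is at least $t$ at $\beta$.

So the face of $\hD_\nu(\oD)$ in the statement is contained in the arithmetic Okounkov body of $\overline L$. Since $\overline L$ is ample, this body has volume $h_{\oD+2\varepsilon\oH}(Y)/(e+1)!$, by the Boucksom--Chen formula and the arithmetic Hilbert--Samuel theorem \cite[Theorems 4.7 and 2.8]{Ba}. We conclude by letting $\varepsilon$ tend to $0$.
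\end{proof}

\end{document}
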